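\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{\textsc{A short proof that Poisson roads geodesics\\ do not pause en route}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Blanc, Curien and Kahn proved Kendall's conjecture that geodesics of the planar Poisson roads metric do not pause en route.
We give a short deterministic proof, which needs neither confluence nor uniqueness of geodesics.
It shows that along a geodesic joining two crossings, the speed limit stays above an explicit threshold, which depends only on the roads through the endpoints.
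Combined with elementary estimates on Poisson variables, the method also recovers their description of the geodesic frame and hubs.
\end{abstract}

\section*{Introduction and main results}

\paragraph{Random planar metrics and Poisson roads.}
Much of what is known about random planar metrics comes from the confluence of their geodesics, as in the work of Le Gall \cite{legall} and Miermont \cite{miermont} on the Brownian sphere, or of Gwynne and Miller \cite{gwynnemiller} on Liouville quantum gravity.
This note is about a model in which some of the geometry can be reached by elementary means.
It was proposed by Aldous \cite{aldous} and constructed by Kendall \cite{kendall}; see \cite{kahn,bck,bgh} for later developments.

Let $\Pi$ be a Poisson process of \textbf{roads} $(\ell,v)$, where $\ell$ is a line in $\mathbb{R}^2$ and $v>0$ is its speed limit.
The intensity is the product of an isometry-invariant measure on lines and of $v^{-\beta}\mathrm{d}v$, with $\beta>2$.
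Write $V(x)$ for the largest speed of a road through $x$, with $V(x)=0$ if there is none.
The distance $T(x,y)$ is the least time needed to go from $x$ to $y$ without exceeding the speed limit $V$.
We denote by $\mathcal{L}$ the union of the roads, and by $\mathcal{I}$ the set of \textbf{crossings}, that is, of points lying on two roads.

\paragraph{Kendall's conjecture.}
A geodesic that starts outside $\mathcal{L}$ has to begin on arbitrarily slow roads.
Kendall asked whether such a slowdown can also occur between the endpoints, and conjectured that it cannot: see \cite[Section 7]{kendall} and \cite[Conjecture 1]{kendallrrf}.
Blanc, Curien and Kahn \cite[Theorem 1]{bck} settled the question as follows.

\begin{thm}[No pause en route]\label{thm:pause}
With probability one, every geodesic $\gamma:[0,\tau]\to\mathbb{R}^2$ of $\left(\mathbb{R}^2,T\right)$ satisfies
\[\inf_{t\in[t_1,t_2]}V(\gamma(t))>0\quad\text{whenever $0<t_1<t_2<\tau$.}\]
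\end{thm}

Their proof is the only one we know of.
It uses an auxiliary model in which one may also drive anywhere at speed $\varepsilon$, and shows that quickest paths in this model go off-road only at their two ends.
Most of the work lies in returning to the metric $T$.
This takes confluence of geodesics around typical points of the plane and around typical points of roads, which rests on a modulus of continuity for $T$, on the construction of ring roads and on a mixing argument.
It also takes Kendall's uniqueness theorem, and an approximation of all geodesics by geodesics between typical points.

We keep the auxiliary model and remove all of these steps, by \emph{placing the endpoints at crossings}.
The two roads at a crossing allow progress in every direction at some speed $\kappa>0$.
Hence, for $\varepsilon<\kappa$, a quickest path does not go off-road at its ends either, and the auxiliary model gives \emph{exactly} the distance $T$.
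A geodesic that spent time on roads slower than $\varepsilon$ could be sped up in the auxiliary model, so it spends none.
Since every piece of a geodesic contains a crossing, the theorem follows.
The full argument is in Section \ref{sec:pause}, and it involves no probability.

\paragraph{The frame and the hubs.}
The \textbf{geodesic frame} is the set of points that lie on some geodesic without being one of its endpoints.
A point $x$ is a \textbf{$k^+$-star} if it is the starting point of $k$ non-trivial geodesics that pairwise meet only at $x$.
It is a \textbf{$k^+$-hub} if these can be chosen so that any two of them, joined at $x$, form a geodesic.
Our method also gives a short proof of the second main result of Blanc, Curien and Kahn \cite[Theorem 2]{bck}.

\begin{thm}[Frame and hubs]\label{thm:frame}
With probability one:
\begin{itemize}
\item the geodesic frame equals $\mathcal{L}$,
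\item every point of $\mathcal{L}\setminus\mathcal{I}$ is a $2^+$-hub, and none is a $3^+$-star,
\item every point of $\mathcal{I}$ is a $4^+$-hub, and none is a $5^+$-star.
\end{itemize}
Consequently, the set of $k^+$-hubs is $\mathbb{R}^2$ for $k=1$, $\mathcal{L}$ for $k=2$, $\mathcal{I}$ for $k\in\{3,4\}$, and empty for $k\geq5$.
\end{thm}

The proof, in Section \ref{sec:frame}, is not needed for Theorem \ref{thm:pause}.

\paragraph{Ideas taken from earlier work.}
The auxiliary model is that of \cite[Section 4]{bck}, and Lemma \ref{lem:legs}(a) below is a variant of \cite[Proposition 3]{bck}, which is proved there by Snell's law and the Mecke formula.
We use instead a sliding argument known in computational geometry: see El Shawi, Gudmundsson and Levcopoulos \cite[Property 3]{egl}.
Cutting a path at its first and last visits to the fastest road, as in Lemma \ref{lem:polygon}, is the decomposition used in \cite[Section 1]{bck}.
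The idea of looking for a gap among ``vertical speeds'', in Section \ref{sec:frame}, comes from \cite[Section 5.2]{bck}.
What we add is the exact comparison at crossings, the resulting bound in Proposition \ref{prop:crossings}, and the choice of $\varepsilon$ in Proposition \ref{prop:start}.
No result of \cite{bck} or \cite{egl} is assumed.

\section{The Poisson roads metric}\label{sec:model}

\paragraph{The roads.}
Describe a line by its angle $\theta\in[0,\pi[$ with the horizontal axis and its signed distance $p$ to the origin.
The intensity of $\Pi$ is a constant multiple of $\mathrm{d}p\,\mathrm{d}\theta\,v^{-\beta}\mathrm{d}v$.
The following standard properties hold almost surely.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For each $\varepsilon>0$, only finitely many roads with speed at least $\varepsilon$ meet any given bounded set.
\item\label{R2} No two roads are parallel, and no three are concurrent.
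\item\label{R3} Every non-trivial segment of a road contains a crossing.
\end{enumerate}
Indeed, the roads counted in \ref{R1} have finite intensity.
Property \ref{R2} holds because the lines with a given direction, or through a given point, have measure zero.
For \ref{R3}, every non-empty open set of lines has infinite intensity, so the roads are dense in the space of lines; and the lines that strictly separate two given points form such an open set.

\paragraph{Paths and geodesics.}
A \textbf{$V$-path} is a Lipschitz map $\gamma:[0,\tau]\to\mathbb{R}^2$ such that $|\gamma'(t)|\leq V(\gamma(t))$ for almost every $t$.
We call $\tau$ its duration, and $T(x,y)$ is the infimum of the durations of $V$-paths from $x$ to $y$.
A \textbf{geodesic} is a map $\gamma:[0,\tau]\to\mathbb{R}^2$ such that $T(\gamma(s),\gamma(t))=|t-s|$ for all $s,t$.
In particular, it is injective.
Kendall \cite[Section 3]{kendall} proved that almost surely, $T$ is a finite metric and any two points are joined by a geodesic.
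We use this only for the case $k=1$ of Theorem \ref{thm:frame}.

Geodesics are the same as $V$-paths of minimal duration between their endpoints.
Such a $V$-path is clearly a geodesic.
Conversely, let $\gamma$ be a geodesic and let $w>V(\gamma(t))$.
By \ref{R1}, we have $V\leq w$ near $\gamma(t)$, so $|\gamma(s)-\gamma(t)|\leq w|s-t|$ for $s$ close to $t$.
As $V$ is bounded on bounded sets, $\gamma$ is a $V$-path.

Throughout, $B(x,r)$ is the open Euclidean ball.
For a unit vector $u$ and a line $\ell$ with unit direction $e$, we write $|\langle u,\ell\rangle|=|\langle u,e\rangle|$.

\section{Geodesics never slow down between crossings}\label{sec:pause}

In this section, $\Pi$ is any fixed family of roads satisfying \ref{R1}--\ref{R3}.
If $x$ is the crossing of $(\ell_1,v_1)$ and $(\ell_2,v_2)$, we set
\[\kappa(x)=\min_{|u|=1}\ \max_{i\in\{1,2\}}\ v_i\,|\langle u,\ell_i\rangle|.\]
This is positive, since no unit vector is orthogonal to both lines.
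We will deduce Theorem \ref{thm:pause} from the following bound.

\begin{prop}\label{prop:crossings}
Along any geodesic between two distinct crossings $x$ and $y$, we have $V\geq\min(\kappa(x),\kappa(y))$.
\end{prop}

\subsection{Quickest paths in a finite network}

Fix $\varepsilon>0$ and a finite set $\mathcal{R}\subset\Pi$ of roads with speed at least $\varepsilon$.
Let $W(z)$ be the largest speed of a road of $\mathcal{R}$ through $z$, with $W(z)=\varepsilon$ if there is none.
The \textbf{cost} of a Lipschitz path $\gamma$ is
\[C(\gamma)=\int\frac{|\gamma'(t)|}{W(\gamma(t))}\,\mathrm{d}t.\]
A \textbf{polygon} $(z_0,\ldots,z_k)$ is the path made of the segments $[z_{i-1},z_i]$, which we call its \textbf{legs}.
A leg $[a,b]$ contained in a road $(\ell,v)\in\mathcal{R}$ costs $|a-b|/v$.
Any other leg is called \textbf{off-road}, and costs $|a-b|/\varepsilon$.

\begin{lem}\label{lem:polygon}
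Among the Lipschitz paths from $x$ to $y$, the minimal cost is attained by a polygon.
\end{lem}

\begin{proof}
We show by induction on $n=\#\mathcal{R}$ that any Lipschitz path $\gamma$ can be replaced by a polygon with the same endpoints, no greater cost, and at most $2^{n+1}-1$ legs.
For $n=0$, take a single leg.
For $n\geq1$, let $(\ell,v)$ be a fastest road of $\mathcal{R}$.
The induction hypothesis applies to any path that avoids $\ell$ except possibly at its initial and final times: removing $(\ell,v)$ from $\mathcal{R}$ leaves the cost of that path unchanged, and putting the road back increases no cost.
So we may assume that $\gamma$ meets $\ell$.
Replace the part of $\gamma$ between its first and last visits to $\ell$ by a single leg along $\ell$.
This does not increase the cost, since $W\leq v$ everywhere.
Applying the induction hypothesis to the two remaining parts gives at most $2(2^n-1)+1$ legs in total.

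It remains to minimise over polygons with $2^{n+1}-1$ legs, repeated vertices being allowed.
Their cost is a lower semicontinuous function of the vertices, because lines are closed, and it is at least their length divided by $\max W$.
Hence the minimum is attained.
\end{proof}

For $x\neq y$, we call a polygon from $x$ to $y$ \textbf{optimal} if it has minimal cost and, subject to this, as few legs as possible.
Its legs have positive length, and its reversal is optimal too.

\begin{lem}\label{lem:legs}
Let $(z_0,\ldots,z_k)$ be an optimal polygon.
\begin{enumerate}[label=(\alph*)]
\item No two consecutive legs are off-road, and only the first and last legs can be off-road.
\item If the first leg is off-road, with unit direction $u$, then every road $(\ell,v)\in\mathcal{R}$ that meets $[z_0,z_1[$ satisfies $v|\langle u,\ell\rangle|\leq\varepsilon$.
\end{enumerate}
\end{lem}

\begin{figure}[ht]
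\centering
\begin{tikzpicture}[scale=0.9]
\draw[gray] (-0.4,0)--(6.2,0) node[right]{$\ell$};
\draw[gray] (-0.4,-0.16)--(6.2,2.48) node[right]{$\ell'$};
\node[below] at (0,0) {$0$};
\draw[very thick] (1,0) node[below]{$z_{i-2}$}--(3,0) node[below]{$z_{i-1}$};
\draw[very thick,dashed] (3,0)--(3.5,1.4) node[above]{$z_i$};
\draw[very thick] (3.5,1.4)--(5.5,2.2) node[above]{$z_{i+1}$};
\draw[thick,dotted] (1,0)--(1.167,0.467);
\draw[thick,dotted] (2,0)--(2.333,0.933);
\begin{scope}[shift={(9.5,0.4)}]
\draw[gray] (-1,0)--(3.5,0) node[right]{$\ell$};
\draw[gray] (-0.25,-0.75)--(0.65,1.95);
\draw[very thick,dashed] (0,0) node[above left]{$a$}--(3,1.5) node[right]{$z_1$};
\draw[very thick] (0,0)--(1.2,0) node[below]{$a+se$};
\draw[thick,dotted] (1.2,0)--(3,1.5);
\end{scope}
\end{tikzpicture}
\caption{The two moves in Lemma \ref{lem:legs}, with the off-road leg dashed. \emph{Left:} sliding an inner leg. \emph{Right:} a detour along a road, here from a crossing $a=z_0$.}\label{fig:moves}
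\end{figure}

\begin{proof}
(a) Two consecutive off-road legs could be merged into one, by the triangle inequality.
Now suppose that $[z_{i-1},z_i]$ is off-road, with $1<i<k$.
The previous leg then lies on a road $(\ell,v)\in\mathcal{R}$, and the next one on a road $(\ell',v')\in\mathcal{R}$.
These roads differ, because $[z_{i-1},z_i]$ is off-road, so they cross, and we take their crossing as the origin.
For $s\in\mathbb{R}$, replace $z_{i-1},z_i$ by $sz_{i-1},sz_i$ (see Figure \ref{fig:moves}).
The three legs concerned then cost at most
\[f(s)=\frac{|sz_{i-1}-z_{i-2}|}{v}+\frac{|s|\cdot|z_i-z_{i-1}|}{\varepsilon}+\frac{|z_{i+1}-sz_i|}{v'},\]
and $f(1)$ is their original cost.
Each term is the absolute value of a real affine function of $s$, and $f(s)\to\infty$ as $|s|\to\infty$.
Hence $f$ attains its minimum at some $s$ for which one of the terms vanishes.
For this $s$, one leg is reduced to a point, and deleting it gives a polygon with fewer legs and no greater cost.
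This is a contradiction.

(b) Let $a\in\ell\cap[z_0,z_1[$, and let $e$ be a unit direction of $\ell$ with $\langle u,e\rangle\geq0$.
For $s\geq0$, going from $a$ to $z_1$ through $a+se$ costs at most
\[\frac{s}{v}+\frac{|z_1-a-se|}{\varepsilon}=\frac{|z_1-a|}{\varepsilon}+s\left(\frac1v-\frac{\langle u,e\rangle}{\varepsilon}\right)+O\left(s^2\right).\]
By minimality, the coefficient of $s$ is non-negative.
\end{proof}

\subsection{Back to the full network}

The next lemma transfers information from one optimal polygon to every geodesic with the same endpoints.

\begin{lem}\label{lem:compare}
Let $\gamma:[0,\tau]\to\mathbb{R}^2$ be a geodesic from $x$ to $y\neq x$.
Suppose that $\mathcal{R}$ contains all the roads with speed at least $\varepsilon$ that meet $\gamma$, and that some optimal polygon $P$ from $x$ to $y$ has no off-road leg.
Then $V(\gamma(t))\geq\varepsilon$ for all $t\in[0,\tau]$.
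\end{lem}

\begin{proof}
Driving along $P$ at full speed gives a $V$-path of duration $C(P)$.
Along $\gamma$, we have $W=\max(\varepsilon,V)$.
Therefore
\[\tau=T(x,y)\leq C(P)\leq C(\gamma)\leq\int_0^\tau\frac{V(\gamma(t))}{\max(\varepsilon,V(\gamma(t)))}\,\mathrm{d}t,\]
which forces $V(\gamma(t))\geq\varepsilon$ for almost every $t$.
The set of such $t$ is the preimage under $\gamma$ of the union of the lines of $\mathcal{R}$.
It is thus closed, and equals $[0,\tau]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crossings}]
Let $\gamma$ be the geodesic, and fix $0<\varepsilon<\min(\kappa(x),\kappa(y))$.
Let $\mathcal{R}$ be the set of roads with speed at least $\varepsilon$ that meet $\gamma$, which is finite by \ref{R1}, and take an optimal polygon from $x$ to $y$.
Let $u$ be the unit direction of its first leg.
One of the roads through $x$ satisfies $v|\langle u,\ell\rangle|\geq\kappa(x)>\varepsilon$, and this road belongs to $\mathcal{R}$.
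By Lemma \ref{lem:legs}(b), the first leg is not off-road.
By symmetry, neither is the last, and by Lemma \ref{lem:legs}(a), no leg is.
Lemma \ref{lem:compare} gives $V\geq\varepsilon$ along $\gamma$, and we let $\varepsilon$ increase to $\min(\kappa(x),\kappa(y))$.
\end{proof}

\begin{lem}\label{lem:hit}
Every non-trivial geodesic $\gamma$ passes through a crossing.
\end{lem}

\begin{proof}
Since $\gamma$ is a non-constant $V$-path and there are countably many roads, $\gamma$ spends a set of times of positive measure on some road.
By \ref{R1}, there is a fastest road $(\ell,v)$ with this property, so $|\gamma'|\leq v$ almost everywhere.
Pick $s<t$ with $\gamma(s),\gamma(t)\in\ell$.
The length of $\gamma$ between these times is at most
\[v\cdot(t-s)=v\cdot T(\gamma(s),\gamma(t))\leq|\gamma(t)-\gamma(s)|.\]
Hence $\gamma[s,t]$ is a non-trivial segment of $\ell$, and \ref{R3} applies.
\end{proof}

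\begin{proof}[Proof of Theorem \ref{thm:pause}]
Work on the almost sure event that \ref{R1}--\ref{R3} hold.
By Lemma \ref{lem:hit}, there are times $s_1\in[0,t_1]$ and $s_2\in[t_2,\tau]$ at which $\gamma$ is at a crossing.
Apply Proposition \ref{prop:crossings} to the restriction of $\gamma$ to $[s_1,s_2]$.
\end{proof}

\section{On geodesics through points of roads}\label{sec:frame}

We now turn to Theorem \ref{thm:frame}.
The \textbf{arms} of a point $x\in\mathcal{L}$ are the half-lines from $x$ along the roads through $x$.
There are four of them if $x\in\mathcal{I}$, and two otherwise.
The theorem reduces to the next two statements.

\begin{prop}\label{prop:arms}
Assume \ref{R1}--\ref{R3}, and let $x\in\mathcal{L}$.
If $y$ and $z$ lie on different arms of $x$ and are close enough to $x$, then driving at full speed along $[y,x]$ and $[x,z]$ is a geodesic.
\end{prop}

\begin{prop}\label{prop:start}
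Almost surely, every non-trivial geodesic that starts at a point $x\in\mathcal{L}$ begins with a non-trivial segment of an arm of $x$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:frame} from these propositions]
By Proposition \ref{prop:arms}, a point with $k$ arms is a $k^+$-hub.
By Proposition \ref{prop:start}, it is not a $(k+1)^+$-star, since two out of any $k+1$ geodesics from it begin on the same arm.
The frame is the set of $2^+$-hubs, so it contains $\mathcal{L}$, and it is contained in $\mathcal{L}$ by Theorem \ref{thm:pause}.
The last assertion follows: every point starts a non-trivial geodesic, and for $k\geq2$ a $k^+$-hub is a $k^+$-star lying in the frame.
\end{proof}

\subsection{Two arms form a geodesic}

\begin{proof}[Proof of Proposition \ref{prop:arms}]
Let $\mathcal{R}$ be the set of roads through $x$.
If there is only one, with speed $v$, let $N$ be the norm $|\cdot|/v$.
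If there are two, with unit directions $e_1,e_2$ and speeds $v_1,v_2$, let $N(\lambda_1e_1+\lambda_2e_2)=|\lambda_1|/v_1+|\lambda_2|/v_2$.
In both cases, the proposed path has duration $N(y-x)+N(z-x)=N(z-y)$.

Choose $\varepsilon>0$ with $N\leq|\cdot|/\varepsilon$; the roads of $\mathcal{R}$ then have speed at least $\varepsilon$.
Every leg $[a,b]$ costs at least $N(b-a)$, so by Lemma \ref{lem:polygon}, every Lipschitz path from $y$ to $z$ costs at least $N(z-y)$.
By \ref{R1}, we have $V\leq W$ on some ball $B(x,\rho)$.
Thus a $V$-path from $y$ to $z$ inside this ball has duration at least its cost, hence at least $N(z-y)$.
A $V$-path from $y$ that leaves the ball has duration at least $(\rho-|y-x|)/\max W$, which exceeds $N(z-y)$ when $y$ and $z$ are close to $x$.
So $T(y,z)=N(z-y)$.
\end{proof}

\subsection{A geodesic that starts on a road starts along an arm}

Here is the idea behind Proposition \ref{prop:start}.
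A single road $\ell_0$ through $x$ does not prevent an optimal polygon from starting off-road, but it forces the first leg to be almost perpendicular to $\ell_0$.
Snell's law then makes $\varepsilon$ almost equal to the vertical speed of the road on which this leg ends.
Few roads are close enough to $x$ to play this role, so we can choose $\varepsilon$ to avoid all of their vertical speeds.

Set $\delta=1/(4\beta)$.
We use dyadic speed scales $h=2^{-n}$, with corresponding length scales $r=h^{\beta-1-\delta}$.
Given a road $(\ell_0,v_0)$, let $\theta(\ell)\in{]0,\pi[}$ be the anticlockwise angle from $\ell_0$ to another road $\ell$.
The next lemma contains all the probability that we need beyond \ref{R1}--\ref{R3}.

\begin{lem}\label{lem:poisson}
Almost surely, for every $(\ell_0,v_0)\in\Pi$ and every $x\in\ell_0$, the other roads of $\Pi$ have the following properties for all small enough dyadic $h$.
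\begin{enumerate}[label=(\roman*)]
\item\label{G1} Each of the two open segments of $\ell_0$ with length $r$ and endpoint $x$ is crossed by a road with speed at least $8h$ and angle in $[\pi/6,\pi/4]$.
\item\label{G2} At most $h^{-2\delta}$ roads with speed at least $h$ meet $B(x,2r)$.
\item\label{G3} Every road with speed at least $h^{3\delta}$ that meets $B(x,1)$ satisfies $\sin\theta(\ell)\geq h^{1-4\delta}$.
\end{enumerate}
\end{lem}

\begin{proof}
The Mecke formula \cite[Theorem 4.1]{lastpenrose} states that
\[\mathbb{E}\sum_{\xi\in\Pi}F(\xi,\Pi\setminus\{\xi\})=\int\mathbb{E}[F(\xi,\Pi)]\,\nu(\mathrm{d}\xi)\]
for measurable $F\geq0$, where $\nu$ is the intensity of $\Pi$.
By this formula and by invariance, it suffices to prove the properties for the roads of $\Pi$ and the fixed line $\ell_0=\mathbb{R}\times\{0\}$, simultaneously for all $x\in[-R,R]\times\{0\}$, where $R$ is a fixed integer.

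Cut $[-R-1,R+1]\times\{0\}$ into $O(1/r)$ pieces with lengths between $r/4$ and $r/3$.
For each piece, let $X$ count the roads that cross it with speed and angle as in \ref{G1}, and let $Y$ count the roads with speed at least $h$ that pass within $3r$ of its midpoint.
Both are Poisson variables with mean of order $rh^{-(\beta-1)}=h^{-\delta}$.
Hence, for some $c>0$ and all small $h$,
\[\mathbb{P}(X=0)\leq\exp\left(-ch^{-\delta}\right),\qquad\mathbb{P}\left(Y>h^{-2\delta}\right)\leq\exp\left(2\,\mathbb{E}[Y]-h^{-2\delta}\right)\leq\exp\left(-ch^{-\delta}\right).\]
If $X\geq1$ and $Y\leq h^{-2\delta}$ for every piece, then \ref{G1} and \ref{G2} hold for all $x$.
As for \ref{G3}, the expected number of roads that meet $B(0,R+1)$ with speed at least $h^{3\delta}$ and $\sin\theta(\ell)<h^{1-4\delta}$ is
\[O\left(h^{1-4\delta}\cdot h^{-3\delta(\beta-1)}\right)=O\left(h^{1/4-\delta}\right).\]
After a union bound over the pieces, all these failure probabilities are summable over $h=2^{-n}$.
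The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:start}]
Fix a realisation satisfying \ref{R1}--\ref{R3} and the conclusion of Lemma \ref{lem:poisson}.
Let $\gamma$ be a non-trivial geodesic starting at a point $x$ of a road $(\ell_0,v_0)$, which we take to be horizontal.
Applying Lemma \ref{lem:hit} to the second half of $\gamma$, we may shorten $\gamma$ so that it ends at a crossing $y\neq x$.
Take $h$ so small that \ref{G1}--\ref{G3} hold, that $2r<1$, and that $2h<\min(v_0,\kappa(y))$.
The further smallness conditions on $h$ below depend only on $v_0$ and $\beta$.

\smallskip
\emph{Step 1: Choice of $\varepsilon$.}
Say that a road $(\ell,v)\neq(\ell_0,v_0)$, with $v\geq h$ and meeting $B(x,2r)$, \emph{forbids} the values $\varepsilon\in[h,2h]$ for which
\begin{equation}\label{eq:forbid}
|\varepsilon-v\sin\theta(\ell)|\leq\frac{4hv}{v_0}.
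\end{equation}
If $v\geq h^{3\delta}$, then the road forbids nothing, because by \ref{G3}, for small $h$,
\[v\left(\sin\theta(\ell)-\frac{4h}{v_0}\right)\geq h^{3\delta}\left(h^{1-4\delta}-\frac{4h}{v_0}\right)>2h.\]
By \ref{G2}, the remaining roads forbid a set of measure at most $h^{-2\delta}\cdot8h^{1+3\delta}/v_0$, which is less than $h$ for small $h$.
We can therefore fix a value $\varepsilon\in[h,2h]$ that is not forbidden.

Let $\mathcal{R}$ be the set of roads with speed at least $\varepsilon$ that meet $\gamma$ or $B(x,1)$, and let $(z_0,\ldots,z_k)$ be an optimal polygon from $x$ to $y$.
Since $\varepsilon<\kappa(y)$, Lemma \ref{lem:legs} shows, as in the proof of Proposition \ref{prop:crossings}, that only its first leg can be off-road.

\smallskip
\emph{Step 2: The first leg is not off-road.}
Suppose that it is, so that $k\geq2$, and let $u=(u_1,u_2)$ be its unit direction.
After a half-turn about $x$ if necessary, we have $u_2\geq0$.
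Lemma \ref{lem:legs}(b), applied to $\ell_0$, gives $|u_1|\leq2h/v_0$.
Hence $|u-(0,1)|\leq4h/v_0$, and every other road $\ell$ satisfies
\begin{equation}\label{eq:vertical}
\big|\,|\langle u,\ell\rangle|-\sin\theta(\ell)\,\big|\leq\frac{4h}{v_0}.
\end{equation}
By \ref{G1}, some road of $\mathcal{R}$ with speed at least $8h$ and angle $\theta\in[\pi/6,\pi/4]$ passes through a point $x-(t,0)$ with $0<t<r$.
For small $h$, it meets the ray $x+\mathbb{R}_+u$ at distance
\[\frac{t\sin\theta}{u_2\cos\theta-u_1\sin\theta}<2r\]
from $x$, and by \eqref{eq:vertical}, its speed in the direction $u$ is at least $8h(1/2-4h/v_0)>2h\geq\varepsilon$.
By Lemma \ref{lem:legs}(b), it does not meet $[x,z_1[$.
Thus $z_1\in B(x,2r)$.

The second leg lies on a road $(\ell,v)\in\mathcal{R}$, which differs from $(\ell_0,v_0)$ because the first leg is off-road.
Let $e$ be the unit direction of the second leg.
Moving $z_1$ to $z_1+se$ cannot lower the cost, so
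\[s\longmapsto\frac{|z_1+se-x|}{\varepsilon}+\frac{|z_2-z_1|-s}{v}\]
has a local minimum at $0$.
This gives Snell's law $v\langle u,e\rangle=\varepsilon$.
Multiplying \eqref{eq:vertical} by $v$, we obtain \eqref{eq:forbid}.
So $(\ell,v)$ forbids $\varepsilon$, a contradiction.

\smallskip
\emph{Step 3: Conclusion.}
By Lemma \ref{lem:compare}, the geodesic $\gamma$ is contained in the finitely many roads of $\mathcal{R}$.
Those that miss $x$ lie at a positive distance from it, so $\gamma$ initially stays in the union of the arms of $x$.
Being continuous and injective, it begins with a non-trivial segment of one of them.
\end{proof}

\end{document}
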